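\documentclass[reqno,a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*)}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\dev}{dev}

\begin{document}

\title{\textsc{\bfseries Optimally balanced spanning subgraphs of large multicoloured complete graphs}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An edge-colouring is \emph{balanced} if all of its colour classes have the same size. Banerjee and Hollom proved that balanced $k$-colourings of complete graphs contain $H$-factors which are within a bounded error of being balanced, and asked how large this error really is. We find its order of magnitude for large graphs. If $F$ is a graph on $N$ vertices with maximum degree $\Delta$ whose number of edges is a sufficiently large multiple of $k$, then every balanced $k$-colouring of $K_N$ contains a copy of $F$ with total error $O(\Delta\sqrt{k})$. This is best possible in both parameters, and for regular $F$ the factor $\Delta$ is not needed. We also show that there is an \emph{exactly} balanced copy unless almost all of the colouring comes from addition in an abelian group. In particular, exactly balanced $H$-factors always exist in large complete graphs when the differences between the degrees of $H$ have greatest common divisor $1$.
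\end{abstract}

\section{Introduction}
\label{sec:intro}

Suppose that the edges of $K_N$ are coloured with $k$ colours, each used equally often; such a colouring is called \emph{balanced}. A uniformly random copy of a graph $F$ then contains each colour $e(F)/k$ times on average, and one would like to know how closely a single copy can match this average. For an $N$-vertex graph $F$, we identify a \emph{copy} of $F$ with a bijection $\varphi\colon V(F)\to V(K_N)$. Its \emph{profile} $w(\varphi)\in\ZZ^k$ records how many of its edges receive each colour, and the \emph{deviation} of $F$ in a colouring $c$ is
\[
\dev(F,c)=\min_\varphi\sum_{i=1}^k\Big|w_i(\varphi)-\frac{e(F)}{k}\Big|.
\]

Banerjee and Hollom \cite{BH} proved that the deviation of an $H$-factor is bounded in terms of $H$ and $k$ alone. They asked for the optimal bound, and whether it has to grow with either parameter. For large complete graphs, the answer turns out to be governed by the arithmetic of the degrees of $H$.

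\begin{theorem}
\label{thm:factor}
Let $k\ge2$, let $H$ be a graph with $r$ vertices and at least one edge, and let $g$ be the greatest common divisor of the differences between the degrees of $H$, so that $g=0$ if $H$ is regular. Let $n$ be sufficiently large in terms of $H$ and $k$, and let $F$ be the $H$-factor on $nrk$ vertices. Then every balanced $k$-colouring $c$ of $K_{nrk}$ satisfies
\[
\dev(F,c)\le
\begin{cases}
0&\text{if } g=1,\\
700\sqrt{k}&\text{if } g=0,\\
6g\sqrt{k}&\text{if } g\ge2.
\end{cases}
\]
\end{theorem}

For example, whatever the number of colours, there is an exactly balanced factor of paths on three vertices. For $K_r$-factors the bound does not depend on $r$.

We obtain Theorem~\ref{thm:factor} from a result about all graphs of bounded degree, which includes Hamilton cycles and spanning trees.

\begin{theorem}
\label{thm:main}
For all $k\ge2$ and $\Delta\ge1$ there is an $M$ with the following property. Let $F$ be an $N$-vertex graph with maximum degree at most $\Delta$ such that $e(F)\ge M$ and $k\mid e(F)$, and let $c$ be a balanced $k$-colouring of $K_N$. Then
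\[
\dev(F,c)\le700\Delta\sqrt{k}.
\]
Moreover, the following hold.
\begin{enumerate}
\item If $F$ is regular, then $\dev(F,c)\le700\sqrt{k}$.
\item Suppose that $d_1,\dots,d_s$, where $s\ge2$, are distinct integers, each of which is the degree of at least $M$ vertices of $F$. Let $g$ be the greatest common divisor of their differences. Then $\dev(F,c)\le6g\sqrt{k}$, and $\dev(F,c)=0$ if $g=1$.
\end{enumerate}
\end{theorem}

The proof also identifies the only possible obstruction to exact balance.

\begin{theorem}
\label{thm:structure}
The constant $M$ in Theorem~\ref{thm:main} may be chosen so that, whenever $\dev(F,c)>0$, there are an abelian group $\Gamma$, a non-constant map $\psi\colon[k]\to\Gamma$ and a map $f\colon V(K_N)\to\Gamma$ such that
\[
\psi(c(uv))=f(u)+f(v)
\]
for all but at most $MN^2/e(F)$ edges $uv$ of $K_N$.
\end{theorem}

If $F$ has no isolated vertices, then there are only $O(N)$ exceptional edges here. Finally, the bounds in Theorem~\ref{thm:main} are tight up to absolute constants, already for forests and for perfect matchings.

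\begin{theorem}
\label{thm:lower}
\leavevmode
\begin{enumerate}
\item Let $\Delta\ge4$ and $k=p^2$, where $p\ge2$ and $\Delta-1\nmid2p$. For infinitely many $N$, there are a balanced $k$-colouring $c$ of $K_N$ and an $N$-vertex forest $F$, with maximum degree $\Delta$, no isolated vertices and $k\mid e(F)$, such that $\dev(F,c)\ge\Delta(\sqrt{k}-13)/8$.
\item Let $k=2p^2$ with $p$ even, let $t$ be odd, and let $F$ be the perfect matching on $2kt$ vertices. There is a balanced $k$-colouring $c$ of $K_{2kt}$ with $\dev(F,c)\ge(p-2)/4$.
\end{enumerate}
\end{theorem}

The condition in (i) holds for at least one of any two consecutive values of $p$. We stress that our upper bounds require $e(F)$ to be large in terms of $k$ and $\Delta$, and that we do not estimate $M$.

Section~\ref{subsec:history} reviews earlier work and Section~\ref{subsec:outline} sketches the argument. Theorem~\ref{thm:factor} is deduced in Section~\ref{sec:deduction}. We prove Theorems~\ref{thm:main} and~\ref{thm:structure} in Sections~\ref{sec:bounded}--\ref{sec:proof} and Theorem~\ref{thm:lower} in Section~\ref{sec:lower}, and close with some questions in Section~\ref{sec:conclusion}.

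\subsection{History and known results}
\label{subsec:history}

Caro, Hansberg, Lauri and Zarb \cite{CHLZ} asked whether every balanced $2$-colouring of $K_{4n}$ has a balanced perfect matching. This was confirmed by Ehard, Mohr and Rautenbach \cite{EMR} and by Kittipassorn and Sinsap \cite{KS}, who asked whether exact balance remains possible with more colours. Pardey and Rautenbach \cite{PR} showed that it does not, and conjectured that the deviation of a perfect matching is $O(k^2)$.

Hollom \cite{Hol} gave the first bound independent of the number of vertices, namely $4^{k^2}$. Banerjee and Hollom \cite{BH} then obtained $(8kr)^{(8kr)^k}$ for factors of any $r$-vertex graph, and asked for an extension to all graphs of bounded degree. For two colours and spanning forests, Hollom, Mond and Portier \cite{HMP} proved an upper bound which is linear in $\Delta$ and tight up to an additive constant.

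The best general bounds are due to Hogan, Scott and Tsarev \cite{HST}. They proved the conjecture of Pardey and Rautenbach, and obtained $O(\Delta k^2)$ for forests, $O(\Delta rk^2)$ for $H$-factors and $O(\Delta^2k^2\sqrt{\log2\Delta})$ for arbitrary graphs of maximum degree $\Delta$. Their bounds, unlike ours, hold for every $N$ and for vector-valued colours. They also found colourings of complete bipartite graphs in which perfect matchings have deviation at least $\sqrt{k/2}$. Theorem~\ref{thm:main} closes the gap between $\sqrt{k}$ and $k^2$ for large complete graphs. We use one of their results, Theorem~\ref{thm:hst} below, to get started.

The square root also appears at the other extreme, where there are as many colours as edges in the matching. Strengthening a construction of Pokrovskiy and Sudakov \cite{PS}, Chakraborti, Christoph, Hunter, Montgomery and Petrov \cite{CCHMP} found balanced $n$-colourings of $K_{n,n}$ in which every perfect matching misses $\Omega(\sqrt n)$ colours, and conjectured that this is the worst case. Our lower bounds adapt their construction.

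\subsection{Outline of the proof of Theorem \ref{thm:main}}
\label{subsec:outline}

As in \cite{BH}, we improve a copy of $F$ by swapping the images of two vertices. Each swap adds an integer vector to the profile. We fix many pairs of vertices which can be swapped independently, and call a vector \emph{abundant} if, in a random copy, it is expected to be the effect of many of these pairs. The abundant vectors generate a lattice $L$. This use of a lattice of robustly available moves follows work on hypergraph matchings such as \cite{KKM}, and the resulting divisibility criterion is analogous to that of K\"uhn and Osthus \cite{KO}.

In Section~\ref{sec:bounded} we find a copy which has bounded error and about the expected number of swaps with each effect. Its profile can be corrected by any bounded vector of $L$, so only the error modulo $L$ matters.

Modulo $L$, almost all edges satisfy $c(uv)=\gamma+f(u)+f(v)$ for some $\gamma$ and $f$. Since these sums take only $k$ values, the quotient group is generated by $O(\sqrt k)$ elements. This is an integral relative of Freiman's lemma \cite{Fre}, and it is the source of the square root. If $F$ has many vertices of two different degrees, then the generators have bounded order and we are done.

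If $F$ is almost regular, then the quotient may be infinite, and it may have torsion of large order. We prove in Section~\ref{sec:rounding} that, nevertheless, an integer vector which is close to the real span of the lattice is close to the lattice itself, at an additive cost of $O(\sqrt k)$. It then suffices to control the profile in a real vector space of dimension $O(\sqrt k)$. There only boundedly many choices have any effect, and we make them using the Shapley--Folkman lemma.

Throughout, $\norm{\cdot}$ is the $\ell_1$-norm. We identify the colours with the standard basis vectors of $\ZZ^k$, and write $\ZZ^k_0$ and $\RR^k_0$ for the sets of vectors with coordinate sum $0$. Balanced colourings are assumed to use all $k$ colours.

\section{Deducing Theorem \ref{thm:factor} from Theorem \ref{thm:main}}
\label{sec:deduction}

The factor $F$ consists of $nk$ copies of $H$. Hence it has maximum degree less than $r$, its number of edges is a multiple of $k$ and at least $nk$, and each degree of $H$ occurs at least $nk$ times in $F$. Let $M$ be given by Theorem~\ref{thm:main} for $k$ and $\Delta=r$, and suppose that $nk\ge M$. If $g=0$, then part (i) of that theorem applies. Otherwise part (ii) applies, with $d_1,\dots,d_s$ the distinct degrees of $H$. \qed

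\section{Finding a copy with bounded error}
\label{sec:bounded}

We first show that any fixed number of local statistics of a bijection can be kept close to their means simultaneously.

\begin{lemma}
\label{lem:local}
For all positive integers $q$ and $m$ there is a constant $K$ with the following property. Let $X$ and $V$ be sets of the same finite size. Let $\mathcal H$ be a family of non-empty subsets of $X$, each of size at most $q$, such that no element lies in more than $q$ of them. For $h\in\mathcal H$, let $\ell_h$ assign to every injection $h\to V$ a vector in $\RR^m$ of norm at most $q$. For a bijection $\varphi\colon X\to V$, put
\[
\Phi(\varphi)=\sum_{h\in\mathcal H}\ell_h(\varphi|_h).
\]
Then some $\varphi$ satisfies $\norm{\Phi(\varphi)-\EE\Phi}\le K$, where the expectation is over uniformly random bijections.
\end{lemma}

We follow Hogan, Scott and Tsarev in embedding one class of $X$ at a time, using the following result of theirs.

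\begin{theorem}[{\cite[Section 2]{HST}}]
\label{thm:hst}
If $a\colon E(K_{n,n})\to\RR^m$ satisfies $\norm{a(e)}\le1$ for every $e$, then there is a perfect matching $J$ of $K_{n,n}$ with
\[
\Big\lVert\sum_{e\in J}a(e)-\frac1n\sum_{e\in E(K_{n,n})}a(e)\Big\rVert=O(m^2).
\]
\end{theorem}

\begin{proof}[Proof of Lemma \ref{lem:local}]
Implicit constants in this proof depend only on $q$ and $m$. We may assume that $N=|X|$ is large. The Hajnal--Szemer\'edi theorem \cite{HS} states that a graph of maximum degree less than $p$ has a proper $p$-colouring whose class sizes differ by at most one. So, with $p=q^2$, we can partition $X$ into classes $X_1,\dots,X_p$ of sizes $n_j=N/p+O(1)$ such that every $h\in\mathcal H$ meets each class at most once. Let $j(x)$ be the index of the class containing $x$.

We first choose the images of the classes. For $y\in[0,1]^{V\times[p]}$, define
\[
P(y)=\sum_{h\in\mathcal H}\ \sum_{\substack{\alpha\colon h\to V\\ \text{injective}}}\ell_h(\alpha)\prod_{x\in h}\frac{y_{\alpha(x),j(x)}}{n_{j(x)}}.
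\]
As $|\mathcal H|\le qN$, the first partial derivatives of $P$ are $O(1)$ and the second are $O(1/N)$ throughout this box. We consider only those $y$ for which every row sums to $1$ and column $j$ sums to $n_j$. An integral $y$ of this kind describes a partition $V=V_1\cup\dots\cup V_p$, and $P(y)$ is then the mean of $\Phi$ over the bijections sending each $X_j$ to $V_j$.

Start from $y_{v,j}=n_j/N$, where $P(y)=\EE\Phi+O(1)$. Suppose that at least $m+p+1$ rows are non-integral. Take $m+p+1$ such rows, and in each of them take the direction which increases one fractional entry and decreases another at the same rate. Some non-zero combination of these directions preserves the column sums and lies in the kernel of the derivative of $P$ at $y$. Move along it until a further entry becomes integral. Only $O(1)$ entries change, so by Taylor's theorem $P$ changes by $O(1/N)$.

After at most $pN$ such steps, at most $m+p$ rows are non-integral. Replace these by integral rows with the same column sums, which changes $P$ by $O(1)$. We have now found a partition for which the conditional mean of $\Phi$ is $\EE\Phi+O(1)$.

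Next we choose the bijections $X_j\to V_j$ in turn, regarding those not yet chosen as independent and uniformly random. As a function of the $j$th bijection, the conditional mean of $\Phi$ is a constant plus $\sum_{x\in X_j}a(x,\varphi(x))$, where $\norm{a(x,v)}\le q^2$. This is because each $h$ meets $X_j$ at most once. By Theorem~\ref{thm:hst}, we can choose this bijection so that the conditional mean changes by $O(1)$. After $p$ steps, $\varphi$ is as required.
\end{proof}

\section{Rounding in additive colourings}
\label{sec:rounding}

In this section $\Lambda\subseteq\ZZ^k_0$ is a lattice generated by vectors of norm at most $4$, and $\equiv$ denotes congruence modulo $\Lambda$.

\begin{definition}
A $k$-colouring $c$ of the complete graph on a set $S$ is \emph{additive modulo $\Lambda$} if there are a vector $\gamma\in\ZZ^k$ and a map $f\colon S\to\ZZ^k_0$, with $\norm{f(u)}\le2$ for all $u$, such that $c(uv)\equiv\gamma+f(u)+f(v)$ for every edge $uv$.
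\end{definition}

\begin{theorem}
\label{thm:rounding}
Suppose that some colouring which uses all $k$ colours is additive modulo $\Lambda$, and let $D=6\sqrt k$.
\begin{enumerate}
\item The group $\ZZ^k_0/\Lambda$ is generated by at most $D$ vectors of norm at most $2$.
\item If $z\in\ZZ^k_0$ is within distance $\lambda$ of the real span of $\Lambda$, then $z\equiv z'$ for some $z'\in\ZZ^k_0$ with $\norm{z'}\le4\lambda+31D$.
\end{enumerate}
\end{theorem}

We need two lemmas, which we state before giving any of the proofs.

\begin{lemma}
\label{lem:seeds}
For every $k$-colouring $c$ of a complete graph on a finite set $S$, there is a set $T\subseteq S$ with $|T|\le6\sqrt k$ and the following property. Every $u\in S$ is the last term of a sequence $u_0,u_1,\dots,u_l$ in $S$ such that $u_0\in T$ and, for each $i\ge1$, we have $c(u_{i-1}q)=c(u_iq')$ for some $q\in T\setminus\{u_{i-1}\}$ and $q'\in T\setminus\{u_i\}$.
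\end{lemma}

\begin{lemma}
\label{lem:paths}
Let $P\subseteq\RR^m$ be a finite union of polygonal paths starting at $0$, with $P=-P$. If $p_1,\dots,p_m\in P$ and $\alpha_1,\dots,\alpha_m\in[0,1)$, then $\sum_i\alpha_ip_i$ is a sum of $3m$ points of $P$.
\end{lemma}

The idea behind Lemma~\ref{lem:paths} is not new. The halving of paths goes back to Stromquist and Woodall \cite{SW} and to Burago's work on periodic metrics \cite{Bur}, and rounding one binary digit at a time is as in \cite{LSV}.

\begin{proof}[Proof of Lemma \ref{lem:seeds}]
For $Q\subseteq S$, let $B(Q)$ be the bipartite graph between $S$ and the $k$ colours which joins $u$ to $c(uq)$ for every $q\in Q\setminus\{u\}$. Begin with $|Q|=1$, so that $B(Q)$ has at most $k+1$ components.

Suppose that exactly $\kappa$ components meet $S$, and choose a vertex $v_i\in S$ in each of them. For $i\ne j$, the colour $c(v_iv_j)$ cannot lie in the components of both $v_i$ and $v_j$. Hence there is a $j$ for which at least $(\kappa-1)/2$ indices $i\neq j$ have $c(v_iv_j)$ outside the component of $v_i$. Adding $v_j$ to $Q$ joins each of these components to another one, so the total number of components falls by at least $(\kappa-1)/4$.

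Repeat this for as long as $\kappa-1>2\sqrt k$. Each step removes more than $\sqrt k/2$ components, so there are at most $2\sqrt k$ steps. Let $T$ consist of the final set $Q$ together with a vertex of $S$ from each component which meets $S$. Then $|T|\le4\sqrt k+2\le6\sqrt k$, and paths in $B(Q)$ provide the required sequences.
\end{proof}

\begin{proof}[Proof of Lemma \ref{lem:paths}]
We claim that if $y=x_1+\dots+x_s$ with all $x_j\in P$, then $y/2$ is a sum of at most $s/2+m$ points of $P$. Let $v\colon[0,s]\to\RR^m$ be the function whose restriction to $(j-1,j)$ is the velocity of a piecewise linear path in $P$ from $0$ to $x_j$. The Hobby--Rice theorem \cite{HR} states that, for any integrable $\RR^m$-valued function on an interval, one can cut the interval at no more than $m$ points and sort the pieces into two families over which the integrals are equal. Apply this to $v$, and subdivide the pieces further at the integers.

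The integral of $v$ over a piece is the difference between the positions at its two ends. Thus, for either family, $y/2$ is a sum of points of $P=-P$. There is at most one term for each cut, and one term $x_j$ for each piece of the family which ends at an integer $j$. The beginnings of the paths contribute $0$. One of the families has at most $s/2$ pieces ending at integers, which proves the claim.

The set of sums of $3m$ points of $P$ is compact, so we may assume that the $\alpha_i$ are dyadic rationals. We use induction on their number of binary digits, noting that $0\in P$. Write $2\alpha_i=b_i+\alpha_i'$ with $b_i\in\{0,1\}$ and $\alpha'_i\in[0,1)$. By induction, $2\sum_i\alpha_ip_i$ is a sum of $m+3m$ points of $P$. By the claim, $\sum_i\alpha_ip_i$ is a sum of $2m+m$ points of $P$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:rounding}]
Let $c$, $S$, $\gamma$ and $f$ witness the hypothesis, take $T$ from Lemma~\ref{lem:seeds}, and put $m=|T|\le D$. Let $\pi\colon\ZZ^T\to\ZZ^k_0$ be the homomorphism which sends the basis vector indexed by $q\in T$ to $f(q)$.

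If $c(uq)=c(u'q')$, then $f(u')\equiv f(u)+f(q)-f(q')$. So for each $u\in S$, Lemma~\ref{lem:seeds} gives a path in $\ZZ^T$, taking unit steps, from $0$ to a point $p_u$ with $\pi(p_u)\equiv f(u)$. At each lattice point $x$ of this path, $\pi(x)$ is congruent to a sum of at most two values of $f$, and hence to a vector of norm at most $4$. Let $P\subseteq\RR^T$ be the union of these polygonal paths and their negatives.

For each colour choose an edge $uv$ of that colour, and let $\sigma\colon\RR^k\to\RR^T$ be the linear map sending this colour to $p_u+p_v$. Then $\pi\sigma(c(uv))\equiv c(uv)-\gamma$, and so
\begin{equation}
\label{eq:section}
\pi\sigma(z)\equiv z\qquad\text{for all }z\in\ZZ^k_0.
\end{equation}
This proves (i).

For (ii), write $z=\ell+\zeta$, where $\ell$ is in the real span of $\Lambda$ and $\norm\zeta\le\lambda$. As $\RR^T$ has dimension $m$, there are at most $m$ generators $\ell_i$ of $\Lambda$, each of norm at most $4$, and real numbers $\beta_i$ such that $\sigma(\ell)=\sum_i\beta_i\sigma(\ell_i)$. Consider the integer vector
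\[
y=\sigma\Big(z-\sum_i\lfloor\beta_i\rfloor\ell_i\Big)=\sigma\Big(\zeta+\sum_i(\beta_i-\lfloor\beta_i\rfloor)\ell_i\Big).
\]
By \eqref{eq:section} and the first expression, $\pi(y)\equiv z$. By the second expression, $y$ is a non-negative combination of the vectors $\pm p_u$ whose coefficients sum to at most $2(\lambda+4m)$. Taking a basic optimal solution of the linear program which minimises this sum, we may assume that at most $m$ coefficients are non-zero. Write $y=y_1+y_2$, where $y_1$ comes from the integer parts of the coefficients and $y_2$ from their fractional parts. Both are integer vectors.

Since $\pi(p_u)\equiv f(u)$, the vector $\pi(y_1)$ is congruent to one of norm at most $4\lambda+16m$. By Lemma~\ref{lem:paths}, $y_2$ is a sum of $3m$ points of $P$, each of which is within distance $1/2$ of a lattice point of $P$. So $y_2$ is the sum of $3m$ lattice points of $P$ and an integer vector of norm at most $3m/2$. It follows that $\pi(y_2)$ is congruent to a vector of norm at most $12m+3m$. Adding the two bounds proves (ii).
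\end{proof}

\section{Finding an optimally balanced copy}
\label{sec:proof}

We prove Theorems~\ref{thm:main} and~\ref{thm:structure} together. Fix $k$ and $\Delta$, and suppose that no value of $M$ works. Choosing a counterexample $(F,c)$ for each $M=1,2,\dots$, we obtain a sequence in which $e(F)\to\infty$, and hence $N\to\infty$. We will show that the late terms of some subsequence are not counterexamples. We suppress the index, pass to subsequences freely, and discard finitely many terms when needed. All asymptotic notation refers to this sequence; in particular, $O(1)$ means bounded along the sequence.

Write $V=V(K_N)$ and $\tau=(e(F)/k,\dots,e(F)/k)\in\ZZ^k$, so that $\tau$ is the mean profile of a uniformly random copy. We may assume that the multiplicity of each degree in $F$ is either bounded or tends to infinity. Let $\cD$ be the set of degrees of the second kind. We may also fix $d\in\cD$ with $d\ge1$ such that $F$ has $\Omega(e(F))$ vertices of degree $d$. Let $g$ be the greatest common divisor of the differences between elements of $\cD$, so that $g=0$ exactly when $\cD=\{d\}$.

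\subsection{Abundant swaps}

Choose a family $\cP$ of pairs $(x,y)$ of vertices of $F$ such that
\begin{itemize}
\item all vertices appearing in $\cP$ are distinct and have pairwise disjoint closed neighbourhoods;
\item $\Omega(e(F))$ of the pairs have degrees $(d,d)$; and
\item for each $d'\in\cD$, the number of pairs with degrees $(d,d')$ tends to infinity.
\end{itemize}
This can be done greedily, as each chosen vertex rules out at most $\Delta^2+1$ vertices. We first take a slowly growing number of pairs for each $d'\neq d$, and then take the pairs with degrees $(d,d)$.

Let $\varphi$ be a copy and let $(x,y)\in\cP$, with $u=\varphi(x)$ and $v=\varphi(y)$. Swapping the images of $x$ and $y$ changes the profile by
\begin{equation}
\label{eq:effect}
\sum_{x'\sim x}\delta(\varphi(x'))-\sum_{y'\sim y}\delta(\varphi(y')),\qquad\text{where }\delta(s)=c(vs)-c(us).
\end{equation}
We call this vector the \emph{effect} of the pair. It lies in $\ZZ^k_0$ and has norm at most $4\Delta$, so there are boundedly many possible effects. Since the closed neighbourhoods are disjoint, swapping several pairs of $\cP$ changes the profile by the sum of their effects.

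Let $m_a$ be the expected number of pairs with effect $a$ in a uniformly random copy. Swapping a pair negates its effect, so $m_a=m_{-a}$. We may assume that each $m_a$ is either bounded or tends to infinity.

\begin{definition}
A vector $a$ is \emph{abundant} if $m_a\to\infty$. Let $L\subseteq\ZZ^k_0$ be the lattice generated by the abundant vectors, and let $\Lambda$ be the lattice generated by the vectors of $L$ with norm at most $4$.
\end{definition}

Both lattices are the same for all terms of the sequence. The expected number of pairs whose effect is not in $L$ is $O(1)$. Moreover, by \eqref{eq:effect}, the distribution of the effect of a pair depends only on its two degrees. Therefore
\begin{equation}
\label{eq:rare}
\mathbb P(\text{the effect is not in }L)=
\begin{cases}
O(1/e(F))&\text{for a pair with degrees }(d,d),\\
o(1)&\text{for a pair with degrees }(d,d'),\ d'\in\cD.
\end{cases}
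\end{equation}

\subsection{Additive structure}

\begin{lemma}
\label{lem:additive}
There are a vector $\gamma\in\ZZ^k$, with coordinate sum $1$ and norm at most $3$, and a map $f\colon V\to\ZZ^k_0$, taking at most $k$ values, each of norm at most $2$, such that
\[
\xi(uv):=c(uv)-\gamma-f(u)-f(v)
\]
lies in $\Lambda$ for all but $O(N^2/e(F))$ edges $uv$.
\end{lemma}

\begin{proof}
Embed a pair with degrees $(d,d)$, together with its neighbours, uniformly at random. Then move the image $s$ of one neighbour of $x$ to a random unused vertex $s'$. By \eqref{eq:effect}, the effects before and after this move differ by
\[
c(vs)-c(su)+c(us')-c(s'v),
\]
which is the alternating sum of the colours around a uniformly random $4$-cycle. By \eqref{eq:rare}, both effects are in $L$ with probability $1-O(1/e(F))$. In that case the alternating sum is in $\Lambda$, as it has norm at most $4$.

By averaging, we can therefore fix distinct vertices $a,b,o$ such that, modulo $\Lambda$,
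\begin{align*}
c(uv)&\equiv c(ua)+c(vb)-c(ab)&&\text{for all but $O(N^2/e(F))$ pairs $(u,v)$, and}\\
c(vb)&\equiv c(va)+c(bo)-c(oa)&&\text{for all but $O(N/e(F))$ vertices $v$,}
\end{align*}
where $u$ and $v$ range over $V\setminus\{a,b,o\}$. Put $\gamma=c(oa)+c(bo)-c(ab)$, and let $f(u)=c(ua)-c(oa)$ for $u\ne a$ and $f(a)=0=f(o)$. Whenever both congruences hold, $\xi(uv)\in\Lambda$. There are at most $3N=O(N^2/e(F))$ edges meeting $\{a,b,o\}$, so the lemma follows.
\end{proof}

We call $\xi(uv)$ the \emph{defect} of $uv$, and say that $uv$ is \emph{good} if $\xi(uv)\in\Lambda$ and \emph{bad} otherwise. Defects lie in $\ZZ^k_0$, have norm at most $8$, and take at most $k^3$ values.

\begin{lemma}
\label{lem:sample}
The conclusions of Theorem~\ref{thm:rounding} hold for $\Lambda$, and $g\ZZ^k_0\subseteq L$.
\end{lemma}

\begin{proof}
Let $d'\in\cD$, and embed a pair with degrees $(d,d')$ and its neighbours at random. With probability $1-o(1)$, all edges between the images are good and the effect is in $L$. By \eqref{eq:effect}, the effect is then congruent to $(d-d')(f(v)-f(u))$ modulo $\Lambda$. It follows that all but $o(N^2)$ edges $uv$ are good and satisfy $g(f(u)-f(v))\in L$.

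Choose one edge of each colour independently and uniformly at random, and let $S$ be the set of their endpoints. Each colour class contains a $1/k$ proportion of the edges, so any two of these endpoints form any given pair with probability $O(N^{-2})$. With probability $1-o(1)$, therefore, every edge inside $S$ has both of the above properties. Fix such an $S$.

The colouring on $S$ uses all $k$ colours and is additive modulo $\Lambda$, so Theorem~\ref{thm:rounding} applies. Furthermore, the difference of any two colours is congruent modulo $\Lambda$ to $f(u)-f(u')+f(v)-f(v')$ for some $u,u',v,v'\in S$, so $g$ times this difference is in $L$. These differences generate $\ZZ^k_0$.
\end{proof}

\subsection{Correcting a copy}

\begin{definition}
A copy $\varphi$ (that is, a choice of copy for each term of the sequence) is \emph{flexible} if $\norm{w(\varphi)-\tau}=O(1)$, it uses $O(1)$ bad edges, and for every abundant $a$ the number of pairs in $\cP$ with effect $a$ tends to infinity.
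\end{definition}

A flexible copy remains flexible after $O(1)$ swaps of the images of arbitrary vertices.

\begin{lemma}
\label{lem:flexible}
A flexible copy exists. Moreover, if $\varphi$ is flexible and $z'$ is a bounded vector with $\tau-w(\varphi)-z'\in L$, then $\dev(F,c)\le\norm{z'}$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:local} to the family consisting of the edges of $F$ and, for each $(x,y)\in\cP$, the union of the closed neighbourhoods of $x$ and $y$. Let the coordinates of $\Phi$ count the edges of each colour, the bad edges, and the pairs with each effect. The means of these counts are $e(F)/k$, $O(1)$ and $m_a$ respectively, so the resulting copy is flexible.

The vector $\tau-w(\varphi)-z'$ takes finitely many values along the sequence. As the set of abundant vectors is symmetric, each of these values is a sum of $O(1)$ abundant vectors. Swapping distinct pairs of $\cP$ with these effects gives a copy with profile $\tau-z'$.
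\end{proof}

We can now deal with everything except almost regular graphs. If $L=\ZZ^k_0$, then Lemma~\ref{lem:flexible} with $z'=0$ gives $\dev(F,c)=0$. Otherwise, take $\Gamma=\ZZ^k_0/L$ and let $\psi$ send each colour to the class of its basis vector minus $\gamma$. This map is non-constant, since the differences of colours generate $\Gamma$. As $M\to\infty$, Lemma~\ref{lem:additive} shows that the conclusion of Theorem~\ref{thm:structure} holds for all late terms.

Next suppose that $g\ge1$, and let $\varphi$ be flexible. By Theorem~\ref{thm:rounding}(i), the vector $\tau-w(\varphi)$ is congruent modulo $\Lambda$ to an integer combination of at most $6\sqrt k$ vectors in $\ZZ^k_0$ of norm at most $2$. As $g\ZZ^k_0\subseteq L$, working modulo $L$ we may reduce the coefficients to have absolute value at most $g/2$. Lemma~\ref{lem:flexible} now gives
\[
\dev(F,c)\le6g\sqrt k\le6\Delta\sqrt k,
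\]
and $\dev(F,c)=0$ if $g=1$.

In late terms, every degree of multiplicity at least $M$ belongs to $\cD$. So if the hypothesis of Theorem~\ref{thm:main}(ii) holds, then $g\ge1$, and $g$ divides the greatest common divisor appearing there. Thus part (ii) holds for all late terms, and it remains only to prove the other two bounds when $g=0$.

\subsection{Almost regular graphs}

Suppose now that $\cD=\{d\}$, and let $X$ be the set of vertices of $F$ whose degree is not $d$. Then $|X|=O(1)$ and $e(F)=dN/2+O(1)$, and there are $O(N)$ bad edges. We may assume that the multiset of degrees of the vertices in $X$ is the same for all terms. Put $\beta=16$ if $X$ is empty and $\beta=16\Delta$ otherwise.

Let $U$ be the quotient of $\RR^k_0$ by the real span of $\Lambda$, and let $|\cdot|$ be the quotient norm on $U$. By Theorem~\ref{thm:rounding}(i), the dimension of $U$ is at most $D=6\sqrt k$.

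\begin{lemma}
\label{lem:regular}
There is a flexible copy $\varphi$ with $|w(\varphi)-\tau|\le\beta D+9$.
\end{lemma}

Given this lemma, Theorem~\ref{thm:rounding}(ii) and Lemma~\ref{lem:flexible} yield
\[
\dev(F,c)\le4(\beta D+9)+31D=(24\beta+186)\sqrt k+36.
\]
This is at most $700\Delta\sqrt k$ in all cases, and at most $700\sqrt k$ if $F$ is regular. So Lemma~\ref{lem:regular} completes the proofs of Theorems~\ref{thm:main} and~\ref{thm:structure}.

We use the Shapley--Folkman lemma \cite{Sta}, in the following form. If $A_1,\dots,A_s$ are finite subsets of a space of dimension at most $D$, then every point of the sum of their convex hulls can be written as $\sum_iy_i$, where $y_i$ is in the convex hull of $A_i$ for every $i$, and $y_i\in A_i$ for all but at most $D$ indices $i$.

\begin{proof}[Proof of Lemma \ref{lem:regular}]
For a copy $\varphi$, define
\[
Y(\varphi)=\sum_{x\in X}(\deg(x)-d)f(\varphi(x))+\sum_{xy\in E(F)}\xi(\varphi(x)\varphi(y)).
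\]
By the definition of $\xi$, we have $w(\varphi)=Y(\varphi)+e(F)\gamma+d\sum_{u\in V}f(u)$. Hence $w(\varphi)-\tau=Y(\varphi)-\EE Y$. We regard $Y$ as taking values in $U$, where good edges contribute nothing.

\medskip\noindent\emph{Choosing the contributions.}
Let $\theta=1/(10\Delta k^6)$, and let $Z$ be the set of vertices of $K_N$ which lie in at least $\theta N$ bad edges. Then $|Z|=O(1)$, and we may assume that $Z$ has a fixed size and is labelled in the same way for all terms. We may also assume that each of the following converges:
\begin{itemize}
\item for each vector $a$, the proportion of $u\in V$ with $f(u)=a$, with limit $\mu(a)$;
\item for each $z\in Z$ and each vector $b$, the proportion of $v\in V\setminus Z$ with $\xi(zv)=b$, with limit $\mu_z(b)$;
\item for each vector $b\notin\Lambda$, the number of edges disjoint from $Z$ with defect $b$, multiplied by $d/N$, with limit $\lambda_b<\infty$.
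\end{itemize}
Each edge of $K_N$ lies in a random copy with probability $d/N+O(N^{-2})$. As there are $O(N)$ bad edges, in $U$ we have
\begin{equation}
\label{eq:mean}
\EE Y=\sum_{x\in X}(\deg(x)-d)\sum_a\mu(a)a+\sum_{z\in Z}d\sum_b\mu_z(b)b+\sum_b\lambda_bb+o(1).
\end{equation}

At most $k^3$ of the $\lambda_b$ are non-zero. Discard those with $\lambda_b<k^{-3}$, which changes the right-hand side by at most $8$. What remains of it, apart from the $o(1)$ term, lies in the sum of the convex hulls of the following sets:
\begin{itemize}
\item for each $x\in X$, the set $\{(\deg(x)-d)a:\mu(a)>0\}$;
\item for each $z\in Z$, $d$ copies of the set $\{b:\mu_z(b)>0\}$;
\item for each remaining $b$, the set $\{\lfloor\lambda_b\rfloor b,\lceil\lambda_b\rceil b\}$.
\end{itemize}
Each of these sets has diameter at most $\beta$. By the Shapley--Folkman lemma, we can select an element of each set so that their sum $Y_0$ satisfies
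\[
|Y_0-\EE Y|\le\beta D+9.
\]
Denote the selected elements by $(\deg(x)-d)a_x$, by $b_{z,1},\dots,b_{z,d}$, and by $n_bb$. It suffices to find a flexible copy with $Y(\varphi)=Y_0$ in $U$.

\medskip\noindent\emph{Embedding the contributions.}
We first find a matching $J$, disjoint from $Z$, which consists of $n_b$ edges of defect $b$ for each remaining $b$. Choose its edges greedily, in increasing order of $\lambda_b$. When we seek an edge of defect $b$, at most $2k^3(\lambda_b+1)\le4k^6\lambda_b$ vertices have been used. These are outside $Z$, so they meet at most $4k^6\lambda_b\theta N=2\lambda_bN/(5\Delta)$ bad edges. There are at least $\lambda_bN/(2\Delta)$ edges of defect $b$ disjoint from $Z$, so one of them is available.

Next choose vertices $u_x$ with $f(u_x)=a_x$ for $x\in X$, and vertices $v_{z,i}$ with $\xi(zv_{z,i})=b_{z,i}$ for $z\in Z$ and $i\in[d]$. There are $\Omega(N)$ options for each of these $O(1)$ vertices, and only $O(N)$ bad edges. So, by choosing at random, we can make them distinct, disjoint from $Z\cup V(J)$, and pairwise joined by good edges.

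In $F$, choose a vertex $x_z$ for each $z\in Z$ and an edge for each edge of $J$, all at distance at least $4$ from one another and from $X$. Let $W$ consist of $X$, the closed neighbourhoods of the vertices $x_z$, and the ends of the chosen edges. Embed $W$ by sending each $x\in X$ to $u_x$, each $x_z$ to $z$, the $d$ neighbours of $x_z$ to $v_{z,1},\dots,v_{z,d}$, and the chosen edges to the edges of $J$. The vertices of $X$ and the edges of $F[W]$ then contribute exactly $Y_0$ to $Y$ in $U$.

Take a flexible copy from Lemma~\ref{lem:flexible}, and make $O(1)$ swaps so that it agrees with this embedding of $W$. Call the result $\varphi$.

\medskip\noindent\emph{Removing the other bad edges.}
Suppose that some edge of $F$ with an end $x\notin W$ is mapped to a bad edge. The set $W$ contains every $x_z$ and all of its neighbours, so neither $x$ nor any neighbour of $x$ is mapped into $Z$.

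Consequently, at most $\Delta\theta N$ vertices $y$ of $F$ have $\varphi(y)$ joined by a bad edge to the image of a neighbour of $x$. Likewise, at most $\Delta\theta N$ vertices $y$ have a neighbour whose image is joined by a bad edge to $\varphi(x)$. As $2\Delta\theta<1$, we can choose a vertex $y$ of neither kind which lies outside $W$ and outside the closed neighbourhood of $x$.

After swapping the images of $x$ and $y$, every edge at $x$ or $y$ is mapped to a good edge. So the number of bad edges has decreased, and the embedding of $W$ is unchanged. After $O(1)$ such swaps, every edge outside $F[W]$ is mapped to a good edge. The resulting copy is flexible and has $Y(\varphi)=Y_0$ in $U$, as required.
\end{proof}

\section{Colourings with large deviation}
\label{sec:lower}

Both constructions colour an edge according to the parts of a vertex partition which contain its ends, as in \cite{CCHMP}. We then adjust a few edges to make the colouring exactly balanced.

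\begin{proof}[Proof of Theorem \ref{thm:lower}(i)]
Let $s$ be a large multiple of $2p$ and let $N=ps+1$. Split the vertices of $K_N$ into parts $V_1,\dots,V_p$ of size $s$ and one further vertex $z$. Give each part its own colour for the edges inside it. Give each pair of parts two colours of its own, shared equally among the edges between them. This uses $p^2=k$ colours, each at most $s^2/2$ times. Since $\binom N2/k=s^2/2+s/(2p)$ is an integer, we can colour the edges at $z$ so as to make the colouring balanced.

Let $g=\Delta-1$. As $g\nmid2p$, the multiples of $2p$ form a non-trivial subgroup of $\ZZ/g\ZZ$, which contains an element at distance at least $g/3$ from $0$. Recalling that $2p\mid s$, we can therefore choose an integer $t$ with $3N/5\le kt\le4N/5$ such that $2pt-s$ is at distance at least $g/3$ from every multiple of $g$.

Let $F$ be a forest on $N$ vertices consisting of $N-kt$ stars, each with between $1$ and $\Delta$ edges, such that all but at most one of them have exactly $1$ or $\Delta$ edges. This exists because $N-kt\le kt\le\Delta(N-kt)$. It has $kt$ edges and, for large $N$, maximum degree $\Delta$. All but at most one of its degrees are congruent to $1$ modulo $g$.

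Consider a copy of $F$ with profile $w$, and let $A_i$ be the sum of its degrees over $V_i$. For all but at most one $i$ we have $A_i\equiv s\pmod g$, and so $|A_i-2pt|\ge g/3$.

For a colour $a$, let $m_i(a)$ be the number of ends in $V_i$ of an edge of colour $a$ which avoids $z$. Then $\sum_im_i(a)=2$ and $\sum_am_i(a)=2p$. The copy has at most $\Delta$ edges at $z$, and therefore
\[
\sum_{i=1}^p\Big|A_i-\sum_am_i(a)w_a\Big|\le3\Delta.
\]
It follows that
\[
2\sum_a|w_a-t|\ge\sum_{i=1}^p\Big|\sum_am_i(a)w_a-2pt\Big|\ge\frac{(p-1)g}{3}-3\Delta\ge\frac{\Delta(p-13)}{4},
\]
where the last step uses $g\ge3\Delta/4$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:lower}(ii)]
Let $s=2pt$. Split the $2kt=2ps$ vertices into parts $V_1,\dots,V_p$ of size $s$ and a part $V_0$ of size $ps$, and fix $z\in V_0$. In a balanced colouring, every colour class has $s^2-t$ edges. We form classes of this size as follows.

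Take one class between $V_i$ and $V_j$ for each $1\le i<j\le p$, and $p$ classes between $V_i$ and $V_0$ for each $i\in[p]$. Call the unused edges between different parts \emph{spare}. For each $j\in[p/2]$, form a class $I_j$ from all the edges inside $V_{2j-1}$, all the edges inside $V_{2j}$, and $s-t$ edges inside $V_0$ which contain $z$. There are enough edges at $z$ for this. We have now used $3p^2/2$ colours, and we share the remaining edges equally among the other $p^2/2$.

Say that a colour is \emph{relevant} to $j\in[p/2]$ if it is the colour of $I_j$, or the colour of a non-spare edge leaving $V_{2j-1}$ or $V_{2j}$. Every colour is relevant to at most two values of $j$.

Consider a perfect matching, and suppose that its edge at $z$ is not in $I_j$ and that it uses every colour relevant to $j$ exactly $t$ times. For $i\in\{2j-1,2j\}$, let $x_i$ be its number of edges inside $V_i$, and let $y_i$ be its number of spare edges meeting $V_i$. Counting the vertices of $V_i$ gives $(2p-1)t+2x_i+y_i=s$, and so $2x_i+y_i=t$. Counting the edges in $I_j$ gives $x_{2j-1}+x_{2j}=t$. Together these force $y_{2j-1}=y_{2j}=0$, which is impossible because $t$ is odd.

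Thus, for all but at most one $j$, some colour relevant to $j$ is not used exactly $t$ times. The deviation is therefore at least $(p/2-1)/2$.
\end{proof}

\section{Concluding remarks}
\label{sec:conclusion}

We have shown that the worst-case deviation of large graphs of maximum degree $\Delta$ has order $\Delta\sqrt k$, and that exact balance can fail only for colourings which are additive on almost all edges.

The main limitation of our argument is that it gives no useful bound on $M$, so for graphs which are small compared with $k$ it does not improve on \cite{HST}. In particular, we do not prove the conjecture of \cite{CCHMP}, which concerns perfect matchings in $K_{n,n}$ with $n$ colours.

\begin{question}
For fixed $\Delta$, do Theorems~\ref{thm:main} and~\ref{thm:structure} hold with $M$ polynomial in $k$?
\end{question}

Our lower bounds show that Theorem~\ref{thm:main} cannot be improved in general, but they do not cover every individual $H$ in Theorem~\ref{thm:factor}. For instance, the construction for perfect matchings needs the target number of edges of each colour to be odd. For an $H$-factor of $K_{nrk}$ this target is $n\,e(H)$, so divisibility properties of $e(H)$ may also play a part.

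\begin{question}
Which graphs $H$ with $g\ne1$ have exactly balanced $H$-factors in every balanced $k$-colouring of $K_{nrk}$, for all $k$ and all sufficiently large $n$? For which of the others does the worst-case deviation have order $\sqrt k$?
\end{question}

\end{document}
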